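\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title{Morphisms into finite nilspaces are functions of few phase polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy proved that a morphism from a finite abelian group $A$ to a finite $k$-step nilspace $N$ is determined by phase polynomials of degree $k$ on some extension of $A$. We show that no extension is needed and that few polynomials suffice. For every abelian group $A$, the morphism is exactly a function of $(2\log|N|)^{C}$ phase polynomials of degree at most $k$ on $A$, where $C$ depends only on $k$. Hence every inverse theorem for the Gowers norms in terms of finite nilspaces gives one in terms of phase polynomials, with a quasipolynomial loss. We also extend the Tao--Ziegler rank theorem to all abelian groups of bounded exponent, with polylogarithmic bounds.
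\end{abstract}

\tableofcontents

\section{Introduction}

On abelian groups of bounded exponent, the Gowers norm $U_{k+1}$ is governed by finite nilspaces, which are structures with cubes of every dimension \cite{HK,NP}. Szegedy's regularity theorem \cite{Sz1} says that the structured part of a bounded function on such a group $A$ has the form $F\circ\phi$, where $\phi:A\to N$ is a morphism to a finite $k$-step nilspace. One would like to describe these morphisms by the following much more concrete functions.

\begin{definition}
A map $P$ between abelian groups is a {\bf polynomial} of degree at most $k$ if it is annihilated by every product of $k+1$ operators $\Delta_hP(x)=P(x+h)-P(x)$. If $P$ takes values in $\T=\mathbb{R}/\Z$, then $e(P)=e^{2\pi iP}$ is a {\bf phase polynomial}.
\end{definition}

In \cite{Sz2} Szegedy represented $N$ as a factor of a free nilspace. He deduced that $\phi$ becomes a function of phase polynomials of degree $k$ after it is pulled back to an extension of $A$. Much later work is concerned with staying on $A$. The inverse theorem with phase polynomials of degree $k$ on $A$ itself was proved for prime exponent by Tao and Ziegler \cite{TZ}, and for square-free exponent by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS2}. The latter authors also described the nilspaces that arise in characteristic $p$ \cite{CGS1}. For general exponent, Jamneshan, Shalom and Tao first obtained polynomials of some bounded degree \cite{JST1} and recently reached degree $k$ \cite{JST3}. Their theorem gives $L^2$ approximations of $F\circ\phi$ by combinations of phase polynomials. It does not give an identity, and it gives no explicit bound on the number of terms.

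Our main result is an exact description, with a polynomial bound, on every abelian group. Logarithms are to base $2$.

\begin{theorem}[Lifting without extensions]\label{main}
For every $k\geq1$ there is a computable $C=C(k)$ with the following property. Let $A$ be an abelian group, let $N$ be a finite $k$-step nilspace with $|N|\geq 2$, and let $\phi:A\to N$ be a morphism. Put $L=(2\log|N|)^C$.
\begin{enumerate}
\item There are a filtered group $G$ of degree at most $k$ with $|G|\leq 2^L$ and morphisms $\psi:A\to G$, $\pi:G\to N$ such that $\phi=\pi\circ\psi$.
\item There are at most $L$ phase polynomials of degree at most $k$ on $A$, generating a group of order at most $2^L$, whose values at $x$ determine $\psi(x)$, and so $\phi(x)$, for every $x\in A$.
\end{enumerate}
\end{theorem}

There is no assumption on the exponent of $A$ or on the distribution of $\phi$. Conversely, a finite group of phase polynomials of degree at most $k$ defines a morphism to a $k$-step nilspace of the same size. So the two natural ways to measure the complexity of a finitely valued function of degree $k$, by nilspaces and by polynomials, are polynomially equivalent on the logarithmic scale. The polynomials are not claimed to factor through $N$, and in view of the counterexample in \cite{JST2} this cannot be expected.

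\begin{theorem}[Exact expansion]\label{expansion}
In the setting of Theorem \ref{main}, let $F:N\to\mathbb{C}$ with $|F|\leq1$. Then $F\circ\phi$ is a linear combination of at most $2^L$ phase polynomials of degree at most $k$ on $A$, with coefficients of modulus at most $1$. In particular, if $A$ is finite and $|(f,F\circ\phi)|\geq\epsilon$, then $f$ has correlation at least $2^{-L}\epsilon$ with one of these phase polynomials.
\end{theorem}

The method also applies to functions that are themselves polynomials. For prime $q$, and without a bound, the next theorem is the central result of \cite{TZ}.

\begin{theorem}[Rank theorem in bounded exponent]\label{rank}
Let $A$ be a finite abelian group with $qA=0$ and let $k\geq1$. A phase polynomial $f$ on $A$ of degree at most $k+1$ with $\|f\|_{U_{k+1}}\geq\epsilon$ is a function of at most $K\log^C(2/\epsilon)$ phase polynomials of degree at most $k$. Here $K=K(q,k)$ and $C=C(k)$.
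\end{theorem}

We do not prove the polynomial inverse conjecture for arbitrary bounded functions. The theorem that produces $N$ from such a function is ineffective, and it is only the passage from $N$ to polynomials that we make efficient. For arbitrary functions on $\mathbb{F}_p^n$, polynomial bounds are known for $U_4$ \cite{GP} and quasipolynomial bounds in high characteristic \cite{Mi}. For the inverse theorem with nilsequences on general groups see \cite{CGS3}.

\medskip

Instead of covering $A$ by a free group, we map $A$ to a power $E^n$ of a small group. We show that $\phi$ is the pullback of a morphism on $E^n$ that belongs to a {\it spreadable} sequence, that is, one whose values do not change when zero coordinates are inserted. The main step is Proposition \ref{formal}, which turns an equation that happens to hold on $A$ into an identity on all powers of $E$, at polynomial cost. We also show that spreadable morphisms are functions of iterated sums, which are polynomials of degree $k$. There we use the qualitative theorem of \cite{JST3}, so we do not give a new proof of it. It is used only to establish an identity, and its constants do not enter our bounds.

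Several tools are borrowed. Supports are the cross effects of Eilenberg and Mac Lane \cite{EM}, and the iterated sums are a version of the Magnus expansion \cite{Ma}. Proposition \ref{formal} is in the spirit of the small subalgebras of Ananyan and Hochster \cite{AH} and of the unirationality theorem of Bik, Draisma, Eggermont and Snowden \cite{BDES}. The use of Ramsey's theorem to make a correlating polynomial homogeneous is due to Alon and Beigel \cite{AB}; see also \cite{GT}.

\section{Structure of morphisms into finite nilspaces}

We fix $k\geq1$ and put $D=k+1$. All implied constants depend only on $k$ unless indicated otherwise. An $n$-cube in an abelian group is a map $\omega\mapsto x+\sum\omega_ih_i$ on $\{0,1\}^n$. A morphism is a map that sends cubes to cubes. For a function $t$ with values in an abelian group and an $n$-cube $c$, put
$$\partial^nt(c)=\sum_{\omega\in\{0,1\}^n}(-1)^{|\omega|}t(c(\omega)).$$
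We need three facts on nilspaces.

\begin{enumerate}
\item[(N1)] \cite{NP} A $k$-step nilspace $N$ has factors $N=N_k\to\dots\to N_0$, where $N_0$ is a point and $N_i$ is a degree $i$ extension of $N_{i-1}$ by an abelian group $Z_i$. This means the following. The group $Z_i$ acts freely on $N_i$ with quotient $N_{i-1}$. Every cube of $N_{i-1}$ lifts to a cube $\tilde c$ of $N_i$. The map $\tilde c+f$ is a cube if and only if the alternating sum of $f$ vanishes along every cube morphism $\{0,1\}^{i+1}\to\{0,1\}^n$.
\item[(N2)] \cite{Sz2} Every degree $i$ extension of $\Z^n$ splits. Applied to the pullback of $N_i$, this shows that every morphism $\Z^n\to N_{i-1}$ lifts to $N_i$.
\item[(N3)] (See \cite{Ca}.) A filtered group of degree at most $k$ is a group with a chain $G=G_0=G_1\supseteq\dots\supseteq G_{k+1}=1$ such that $[G_i,G_j]\subseteq G_{i+j}$. It is a $k$-step nilspace. Its $n$-cubes are the products of the maps $g^F$, where $F$ is a face of codimension $i$, $g\in G_i$, and $g^F$ equals $g$ on $F$ and $1$ elsewhere.
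\end{enumerate}

Choose sections $s_i:N_{i-1}\to N_i$. For an $(i+1)$-cube $c$ of $N_{i-1}$, let $\rho_i(c)\in Z_i$ be the alternating sum of $\tilde c-s_i\circ c$, where $\tilde c$ is any cube lifting $c$. By (N1) it does not depend on $\tilde c$. Again by (N1), if $H$ is an abelian group, $\xi:H\to N_{i-1}$ is a morphism and $t:H\to Z_i$ is a function, then
\begin{equation}\label{criterion}
s_i\circ\xi+t\ \text{ is a morphism}\iff \partial^{i+1}t(c)=\rho_i(\xi\circ c)\ \text{ for all $(i+1)$-cubes $c$.}
\end{equation}

The next lemma is an explicit form of the periodicity lemma in \cite{Sz2}.

\begin{lemma}\label{period}
If $N$ is finite and $q=|N|^k$, then every morphism $A\to N$ factors through a morphism $A/qA\to N$.
\end{lemma}

\begin{proof}
A polynomial $\Z\to Z_i$ of degree at most $k$ is a combination of the functions $\binom xj$ with $j\leq k$. It has period $|Z_i|^k$, because $m$ divides $\binom{m^k}{l}$ for $1\leq l\leq k$. If a morphism $\Z\to N_i$ has period $q'$ modulo $Z_i$, then on each residue class modulo $q'$ it is a polynomial of degree at most $i$ into one fibre. By induction, every morphism $\Z\to N$ has period $\prod|Z_i|^k=q$. Apply this to the restrictions of the given morphism to arithmetic progressions, and note that cubes of $A/qA$ lift to $A$.
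\end{proof}

\subsection{Supports and degree}

Fix $q\geq2$, and let $\fA_q$ be the category of finite abelian groups $H$ with $qH=0$. A {\it functor} is a contravariant functor on $\fA_q$, and $\alpha^*$ denotes pullback along a homomorphism $\alpha$. A {\it group functor} takes values in groups and is trivial on the zero group. A {\it module} is an abelian group functor.

Let $\cK$ be a group functor and $H=H_1\times\dots\times H_n$. For $T\subseteq[n]$, let $p_T:H\to H$ replace the coordinates outside $T$ by zero. We say that $g\in\cK(H)$ {\it has support} $B$ if $p_T^*g=g$ for $T\supseteq B$ and $p_T^*g$ is trivial for all other $T$. We order the subsets of $[n]$ first by size and then lexicographically. Every $g$ has a unique ordered factorization
$$g=\prod_{B\neq\emptyset}g_B,\qquad g_B\text{ has support }B.$$
Indeed, one must take $g_B=(\prod_{B'\subsetneq B}g_{B'})^{-1}p_B^*g$, and by induction this element has support $B$. We have $p_T^*g=\prod_{B\subseteq T}g_B$, and $g_B$ is determined by $p_B^*g$. Homomorphisms of group functors respect the factorization.

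\begin{definition}
A group functor has {\bf degree} at most $d$ if $g_B$ is always trivial for $|B|>d$.
\end{definition}

By grouping the $H_i$, it suffices to check this for $n=d+1$. The property passes to subfunctors, quotients and products. An example is the module $\Poly_d(H,Z)$ of polynomials $H\to Z$ of degree at most $d$ that vanish at $0$. For another, fix groups $C_i\in\fA_q$ indexed by a nonempty finite set $T$, and an abelian group $V$. The maps $\prod_{i\in T}\Hom(C_i,H)\to V$ that are additive in each variable form a module $\Mult_T(H,V)$ of degree at most $|T|$.

\begin{lemma}\label{multiadd}
Let $h=(h_1,\dots,h_n):C_1\times\dots\times C_n\to H$ be a homomorphism, let $M$ be a module of degree at most $|B|$, and let $m\in M(H)$. Then $(h^*m)_B$ depends only on $(h_i)_{i\in B}$ and is additive in each of these.
\end{lemma}

\begin{proof}
The first claim is clear, so assume $B=[n]$. Pull $m$ back along $(h_1,h_1',h_2,\dots,h_n)$ and factorize the result. Pulling back further along the diagonal of $C_1\times C_1$ gives $(h_1+h_1',h_2,\dots,h_n)^*m$. Three factors acquire support $B$. One of them had a support of size $n+1$, so it vanishes. The other two give the values at $h_1$ and at $h_1'$.
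\end{proof}

\subsection{Words and rules}

Let $E\in\fA_q$. A {\it word} over $H$ is a sequence $w=(\ell_1,\dots,\ell_n)$ of homomorphisms $H\to E$. We also regard it as a homomorphism $H\to E^n$.

\begin{definition}
An $E$-{\bf rule} in a functor $X$ is a sequence $\xi_n\in X(E^n)$, $n\geq0$, such that $\iota^*\xi_{n+1}=\xi_n$ for every map $\iota:E^n\to E^{n+1}$ that inserts a zero coordinate. We write $\xi(w)=w^*\xi_n\in X(H)$.
\end{definition}

Let $\mathrm{pr}_B:E^n\to E^{|B|}$ be the coordinate projection. The rules in a group functor $\cK$ are exactly the sequences
\begin{equation}\label{rule}
\xi_n=\prod_{\emptyset\neq B\subseteq[n]}\mathrm{pr}_B^*\,c_{|B|},
\end{equation}
where $c_j\in\cK(E^j)$ has support $[j]$. Such a sequence is clearly a rule. Conversely a rule satisfies $p_B^*\xi_n=\mathrm{pr}_B^*\xi_{|B|}$, so (\ref{rule}) holds with $c_j=(\xi_j)_{[j]}$.

From now on $\lambda$ denotes a number with $\lambda\geq\max(2,\log q)$. The {\it size} of a group functor $\cK$ is the maximum of $\log|\cK(H)|$ over the groups $H$ with at most $D$ generators.

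\begin{lemma}\label{rules}
\begin{enumerate}
\item If $\cK\to M$ is a surjective homomorphism of group functors, then every $E$-rule in $M$ lifts to an $E$-rule in $\cK$.
\item Let $\cK$ have degree at most $D$ and size at most $\lambda$, and let $A\in\fA_q$. Every $g\in\cK(A)$ equals $\kappa(w)$ for some word $w$ and some $E$-rule $\kappa$ in $\cK$, where $\log|E|\leq\lambda^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, lift each $c_j$ in (\ref{rule}) and replace the lift by its factor with support $[j]$.

For the second part, note that up to isomorphism $\fA_q$ contains at most $(\lambda+1)^D$ products $H$ of at most $D$ cyclic groups of prime power order. For each of them choose at most $\lambda$ generators of $\cK(H)$. List all these generators as $g_a\in\cK(H_a)$. Put $E=\prod_aH_a$, let $u\in\cK(E)$ be the product of the pullbacks of the $g_a$, and set $\kappa(\ell_1,\dots,\ell_n)=\prod_i\ell_i^*u$.

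Split $A$ into cyclic groups of prime power order. Each nontrivial factor $g_B$ is pulled back from one of our groups $H$. So $g$ is a product of elements $\ell^*g_a$ with $\ell:A\to H_a$, and inverses are not needed because $\cK(H)$ is finite. Regarding $\ell$ as a map to $E$, we have $\ell^*g_a=\ell^*u$.
\end{proof}

We now record the information about a word that rules of bounded degree can see. Let $I$ be the augmentation ideal of the group ring $\Z[\Hom(H,E)]$. It has the basis $x_\ell=[\ell]-[0]$, $\ell\neq0$, and $x_0=0$. In the tensor ring $\bigoplus_{j\geq0}I^{\otimes j}$, the elements of {\it weight at least} $a$ are those in the span of the subgroups $I^{a_1}\otimes\dots\otimes I^{a_j}$ with $a_i\geq1$ and $\sum a_i\geq a$. Let $R(H)$ be the quotient of the tensor ring by the elements of weight at least $D+1$. Let $R_a(H)$ be the image of the elements of weight at least $a$. Then $R_aR_b\subseteq R_{a+b}$.

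Since $\ell\mapsto x_\ell$ is additive modulo $I^2$, we have $qI\subseteq I^2$. For the same reason $R_a/R_{a+1}$ is killed by $q$ for $a\geq1$, and it has at most $(2r)^a$ generators if $\Hom(H,E)$ has $r$ generators. So $R_1(H)$ is finite, and $R_1$ has size $\lambda^{O(1)}$ if $\log|E|\leq\lambda$. The same computation in $\Z[H]$ shows that $\Poly_d(H,\T)$ is finite and killed by $q^d$.

The {\it Magnus expansion} of a word is
$$\mu(\ell_1,\dots,\ell_n)=(1+x_{\ell_1})\cdots(1+x_{\ell_n})\in1+R_1(H).$$
These expansions form a submonoid of a finite group, and so a subgroup. We call it $\cG_E(H)$. This defines a group functor $\cG_E$.

\begin{lemma}\label{magnus}
\begin{enumerate}
\item An element of the module $R_1$ with support $B$ lies in $R_{|B|}$. In particular $R_1/R_{d+1}$ has degree at most $d$, and $\cG_E$ has degree at most $D$.
\item Let $\xi$ be an $E$-rule in a module $M$ of degree at most $d\leq D$. Then $\xi(w)=\theta(\mu(w))$ for a natural additive map $\theta:R\to M$ that kills $1$ and $R_{d+1}$.
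\end{enumerate}
\end{lemma}

\begin{proof}
For $H=\prod H_i$, the group ring is the tensor product of the group rings attached to the $H_i$. Hence $I=\bigoplus_{B\neq\emptyset}\prod_{i\in B}I_i$, and the summand indexed by $B$ has support $B$ and lies in $I^{|B|}$. Under multiplication in $R$, weights add and supports are replaced by their union. This proves the first assertion. If $y\in\cG_E(H)$ has support $B$, then $y-1$ has support $B$ in $R_1$, which gives the degree of $\cG_E$.

For the second part, use (\ref{rule}) to define $\theta$ on the tensor ring by $\theta(1)=0$ and
$$\theta(x_{\ell_1}\otimes\dots\otimes x_{\ell_j})=(\ell_1,\dots,\ell_j)^*c_j .$$
Elements of weight at least $d+1$ are spanned by expressions built from $x_{\ell_1},\dots,x_{\ell_a}$ with $a>d$, using the two multiplications. Such an expression is the pullback along the diagonal $H\to H^a$ of an expression with support $[a]$. The image of the latter in $M$ is zero.
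\end{proof}

\subsection{Spreadable morphisms}

A function $t$ on $\bigcup_nE^n$ is {\it spreadable} if its value does not change when a zero coordinate is inserted. We write $ua$ for the sequence $u$ followed by $a\in E$.

Identify $E$ with $\Hom(\Z_q,E)$, and let $\sigma(u)$ be the image of $\mu(u)$ in $R(\Z_q)/R_{k+1}(\Z_q)$. Thus
$$\sigma(u)=1+\sum_{j=1}^k\ \sum_{i_1<\dots<i_j}x_{u_{i_1}}\otimes\dots\otimes x_{u_{i_j}} .$$
Let $G$ be the finite group of values of $\sigma$. An $a$-fold difference of the map $v\mapsto x_v$ takes values in $I^a$. So by the Leibniz rule $\sigma$ is a polynomial of degree at most $k$ from $E^n$ to the additive group of this ring. In the other direction, Lemma \ref{magnus} with $H=\Z_q$ shows that
\begin{equation}\label{polysigma}
\text{every spreadable polynomial of degree at most $k$ is a function of $\sigma$.}
\end{equation}
The aim of this subsection is to extend (\ref{polysigma}) to morphisms. We use the following theorem.

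\begin{theorem}[Jamneshan--Shalom--Tao \cite{JST3}]\label{JST}
For all $q,k$ and $\delta>0$ there is $\delta'>0$ such that if $H\in\fA_q$, $f:H\to\mathbb{C}$, $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\delta$, then $|\E fe(-P)|\geq\delta'$ for some polynomial $P:H\to\T$ of degree at most $k$.
\end{theorem}

\begin{lemma}\label{ramsey}
Let $n$ be large enough in terms of $E$, $k$ and $m$. Let $f:E^n\to\mathbb{C}$, and let $P:E^n\to\T$ have degree at most $k$. Then there are a coset $Y$ of a coordinate subgroup $E^J$ with $|J|\geq m$, and a function $\Theta:G\to\T$, such that $P=\Theta\circ\sigma$ on $Y$ and $|\E_Yf|\geq|\E f|$.
\end{lemma}

\begin{proof}
Start with $Y=E^n$ and $\Theta=0$. Suppose that $P-\Theta\circ\sigma$ has degree at most $i$ on $Y=y+E^J$, where $1\leq i\leq k$. After translating by $y$ and subtracting a constant, it becomes an element $Q\in\Poly_i(E^J,\T)$. Colour each $B\subseteq J$ with $1\leq|B|\leq i$ by $Q_B$, viewed as a polynomial on $E^{|B|}$. The number of colours is bounded in terms of $E$ and $k$. Ramsey's theorem gives a large set $J'\subseteq J$ on which the colour of $B$ is a polynomial $c_{|B|}$ depending only on $|B|$.

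By (\ref{rule}), these colours define a spreadable polynomial $Q^+$ of degree at most $i$ that agrees with $Q$ on $E^{J'}$. It is a function of $\sigma$. The $i$-th differences of a polynomial of degree at most $i$ do not depend on the base point. So $P-\Theta\circ\sigma-Q^+$ has degree at most $i-1$ on every coset of $E^{J'}$ in $Y$. Choose such a coset on which the modulus of the mean of $f$ does not decrease. After $k$ steps the difference is a constant, which we absorb into $\Theta$.
\end{proof}

\begin{lemma}\label{automaton}
Let $t$ be a spreadable function with values in a finite abelian group $Z$. Assume the following.
\begin{enumerate}
\item $t(ua)-t(u)=b(\sigma(u),a)$ for some function $b:G\times E\to Z$.
\item For each character $\chi$ of $Z$ there are functions $F_n:G\to\mathbb{C}$ with $|F_n|\leq1$ and $\inf_n\|(F_n\circ\sigma)(\chi\circ t)\|_{U_{k+1}(E^n)}>0$.
\end{enumerate}
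Then $t$ is a function of $\sigma$.
\end{lemma}

\begin{proof}
Let $a\in E$ act on $G\times Z$ by the permutation $(g,z)\mapsto(g\sigma(a),z+b(g,a))$. The set $O$ of all pairs $(\sigma(u),t(u))$ is an orbit of the group generated by these permutations. Suppose that $O$ contains $(g,z)$ and $(g,z+z_0)$ with $z_0\neq0$. Translation by $z_0$ commutes with the action, so it preserves $O$. Choose $\chi$ with $\chi(z_0)\neq1$. Then every function of the form $F(g)\chi(z)$ has mean zero on $O$.

The permutations act transitively on $O$, and $a=0$ acts as the identity. Hence their average has norm $\nu<1$ on the functions of mean zero in $\ell^2(O)$. Let $u$ be uniform on a coset $Y$ of $E^J$. The distribution of $(\sigma(u),t(u))$ is obtained from a point mass by applying this average $|J|$ times, with permutations in between. So for $|F|\leq1$ we have
$$|\E_Y(F\circ\sigma)(\chi\circ t)|\leq|O|^{1/2}\nu^{|J|}.$$
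On the other hand, Theorem \ref{JST} gives polynomials $P_n$ of degree at most $k$ such that the means of $(F_n\circ\sigma)(\chi\circ t)e(-P_n)$ are bounded away from zero. Applying Lemma \ref{ramsey} to these functions with $m$ large, we get a contradiction.
\end{proof}

\begin{proposition}\label{spread}
Let $N$ be a finite $k$-step nilspace, and let $\xi:\bigcup_nE^n\to N$ be spreadable and a morphism on each $E^n$. Then $\xi=\pi\circ\sigma$ for a map $\pi:G\to N$.
\end{proposition}

\begin{proof}
We first prove the following claim by induction on $j\leq k+1$. If $t$ is spreadable with values in a finite abelian group, and $\partial^jt(c)$ is a function of $\sigma\circ c$ as $c$ ranges over the $j$-cubes of all $E^n$, then $t$ is a function of $\sigma$.

For $j=0$ there is nothing to prove. Let $j\geq1$ and $a\in E$. The $j$-cubes $(\omega,\omega_j)\mapsto(c(\omega),\omega_ja)$ in $E^{n+1}$ show that $u\mapsto t(ua)-t(u)$ satisfies the hypothesis with $j-1$. This gives the first condition of Lemma \ref{automaton}. For the second, let $X$ be a largest level set of $\sigma$ in $E^n$. On a cube contained in $X$, the value of $\partial^jt$ is the same as on a constant cube, namely zero. Therefore
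$$\|1_X(\chi\circ t)\|_{U_{k+1}}\geq\|1_X(\chi\circ t)\|_{U_j}=\|1_X\|_{U_j}\geq1/|G| ,$$
and the claim follows.

Let $\xi^{(i)}$ be the projection of $\xi$ to $N_i$. If $\xi^{(i-1)}$ is a function of $\sigma$, then by (\ref{criterion}) the claim applies to $\xi^{(i)}-s_i\circ\xi^{(i-1)}$ with $j=i+1$. Induction on $i$ completes the proof.
\end{proof}

\begin{lemma}\label{filtered}
The maps $\sigma\circ c$, where $c$ is a cube in some $E^n$, are exactly the cubes of a filtration of degree at most $k$ on $G$. For this filtration $\sigma$ is a morphism, and so is the map $\pi$ of Proposition \ref{spread}.
\end{lemma}

\begin{proof}
Let $C^m$ be the set of these maps in dimension $m$. By concatenation it is a subgroup of the finite group $G^{\{0,1\}^m}$, and the family $(C^m)$ is closed under composition with cube morphisms. Let $G_m$ consist of the $g$ with $g^{\{1^m\}}\in C^m$. These subgroups decrease, and $G_0=G_1=G$. Composing with projections and reflections shows that $g^F\in C^n$ whenever $g\in G_m$ and $F$ has codimension $m$. Commutators of such maps give $[G_i,G_j]\subseteq G_{i+j}$. Since $\partial^{k+1}\sigma=0$, we have $G_{k+1}=1$.

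Finally let $c\in C^n$, and let $v$ be a minimal vertex with $c(v)\neq1$. Restricting to $\{\omega\leq v\}$ shows that $c(v)\in G_{|v|}$. Divide $c$ by $c(v)^{\{\omega\geq v\}}$ and repeat. This writes $c$ as a product of the form in (N3).
\end{proof}

\subsection{Turning equations into identities}

Fix $A\in\fA_q$. We introduce a language for elements over $A$ that come from rules.

\begin{definition}
A {\bf chart} is a group $E\in\fA_q$ together with an element $g\in\cG_E(A)$. Its {\bf size} is $\log|E|$. A {\bf formula} in a functor $X$ is a natural map of sets $\xi:\cG_E\to X$, and its {\bf value} is $\xi(g)\in X(A)$. A {\bf refinement} of $(E,g)$ is a chart $(E',g')$ together with a formula $\eta:\cG_{E'}\to\cG_E$ whose value is $g$.
\end{definition}

Composition with $\eta$ carries each formula to a formula on the refinement with the same value. Every formula gives a rule $w\mapsto\xi(\mu(w))$. By Lemma \ref{magnus}, every rule in a module of degree at most $D$ comes from a formula. The same holds for rules in a subfunctor of any $\cG_{E_0}$, since subtracting $1$ embeds $\cG_{E_0}$ in such a module.

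\begin{lemma}[Adjoining]\label{adjoin}
Let $\cK$ be a module of degree at most $D$, or a subgroup functor of some $\cG_{E_0}$. Suppose that $\cK$ and a given chart have size at most $\lambda$. Then any given element of $\cK(A)$ is the value of a formula in $\cK$ on a refinement of size $\lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Let the chart be $(E,\mu(w))$. By Lemma \ref{rules}, the element is $\kappa(w_1)$ for an $E_1$-rule $\kappa$. Regard $w$ and $w_1$ as words with letters in $E\times E_1$, and concatenate them. The two projections of $E\times E_1$ turn $\mu$ and $\kappa$ into rules that take the required values on this word.
\end{proof}

Several elements can be adjoined at once by taking a product of modules. The next proposition is the main step of the paper. No finiteness assumption is made on $M$.

\begin{proposition}\label{formal}
Let $o$ be a formula on a chart of size at most $\lambda$, in a module $M$ of degree at most $d\leq D$. If the value of $o$ is zero, then $o$ vanishes identically on a refinement of size $\lambda^{O(1)}$.
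\end{proposition}

We use induction on $d$. A module of degree $0$ is zero, so let $d\geq1$ and assume the proposition for $d-1$.

Let $C=C_1\times\dots\times C_d$, where the $C_i\in\fA_q$ are cyclic of prime power order. There are at most $\lambda^d$ such products. For $y\in\cG_E(C)$ put $\Omega_C(y)=o(y)_{[d]}\in M(C)$. We say that $o$ has {\it width} at most $s$ if, for every $C$, the element $\Omega_C(y)$ depends only on the factors $y_B$ with $|B|\leq s$. Equivalently, it depends only on the elements $p_B^*y$ with $|B|\leq s$. By naturality, passing to a refinement does not increase the width.

\begin{lemma}\label{width}
If $o$ is as in Proposition \ref{formal} and has width at most $s$, where $1\leq s<d$, then it has width at most $s-1$ on a refinement of size $\lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Let $(E,g)$ be the chart. By Lemma \ref{magnus}, $o$ is the restriction of a natural additive map $\theta:R\to M$ that kills $1$ and $R_{d+1}$.

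{\it Expansion into multiadditive forms.} Fix $C$. Let $V_B$ be the group of elements of $R_1(C)$ with support $B$, modulo those lying in $R_{|B|+1}$. Then $\log|V_B|\leq\lambda^{O(1)}$. For $y\in\cG_E(H)$ and $h=(h_1,\dots,h_d)\in\Hom(C,H)$, write the factorization of $h^*y$ as
$$h^*y=\prod_B(1+n_B),$$
and let $\beta_B(y;h)\in V_B$ be the class of $n_B$. It depends on $h$ only through $(h_i)_{i\in B}$.

Expand the product. A term whose supports overlap and have union $B$ lies in $R_{|B|+1}$. So, modulo $R_{|B|+1}$, the additive component of $h^*y-1$ with support $B$ is the sum over the partitions of $B$ of the ordered products of the $n_{B'}$. This component is multiadditive by Lemmas \ref{multiadd} and \ref{magnus}. By induction on $|B|$ we get $\beta_B(y;\cdot)\in\Mult_B(H,V_B)$. Taking $B=[d]$ and applying $\theta$, we also get
\begin{equation}\label{expand}
\Omega_C(h^*y)=\sum_{\mathcal P}\theta_{\mathcal P}\big((\beta_B(y;h))_{B\in\mathcal P}\big).
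\end{equation}
Here $\mathcal P$ runs over the partitions of $[d]$, and $\theta_{\mathcal P}:\prod_{B\in\mathcal P}V_B\to M(C)$ is a fixed multiadditive map. By the assumption on the width, we may first replace the factors of $h^*y$ with $|B|>s$ by $1$. So we restrict the sum in (\ref{expand}) to partitions whose blocks have size at most $s$.

For $|S|=s$, the partitions having $S$ as a block contribute $\gamma_S(y;h)\,\beta_S(y;h)$, where $\gamma_S(y;h)\in\Hom(V_S,M(C))$ is a multiadditive function of $(h_i)_{i\notin S}$.

{\it Equations of lower degree.} Let $U\subseteq V_S$ be the intersection of the kernels of the maps $\gamma_S(g;a)$, over all $a\in\prod_{i\notin S}\Hom(C_i,A)$. A strictly decreasing chain of subgroups of $V_S$ has at most $\log|V_S|$ steps. So $U$ is already the intersection of these kernels for some points $a^1,\dots,a^r$ with $r\leq\lambda^{O(1)}$.

For $B\neq S$ with $|B|\leq s$, substitute $a^j$ for the variables outside $S$ in $\beta_B(g;\cdot)$. The result is an element of $\Mult_{B\cap S}(A,V_B)$, or a constant if $B\cap S=\emptyset$. By Lemma \ref{adjoin} there is a refinement of size $\lambda^{O(1)}$ on which all these elements, for all $C,S,B,j$, are values of formulas $f_{B,j}$. In the constant case $f_{B,j}$ denotes that constant.

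Write $y'$ for the variable of the refinement and $y=\eta(y')$. Consider the equations
\begin{align}
\gamma_S(y;h)|_U&=0,\label{eq1}\\
\gamma_S(g;a^j)\,\beta_S(y;h)+\sum_{\mathcal P\not\ni S}\theta_{\mathcal P}\big((f_{B,j}(y')(h))_{B\in\mathcal P}\big)&=0\qquad(1\leq j\leq r).\label{eq2}
\end{align}
As functions of $h$, the left sides are multiadditive in $d-s$ and in $s$ variables respectively. So they are formulas in modules of degree at most $d-1$. Their values are zero: for (\ref{eq1}) by the definition of $U$, and for (\ref{eq2}) by (\ref{expand}) and $o(g)=0$. Apply the induction hypothesis to the product of all these formulas. After a further refinement of size $\lambda^{O(1)}$, equations (\ref{eq1}) and (\ref{eq2}) hold identically, for all $C$ and $S$.

{\it The width has dropped.} Take $H=C$ and $h=\mathrm{id}$, and change the single factor $y'_S$ of $y'$, where $|S|=s$. This does not change $p_T^*y'$ or $p_T^*y$ for any $T\not\supseteq S$. So, for $B\neq S$ with $|B|\leq s$, it does not change $\beta_B(y;h)$. Nor does it change $f_{B,j}(y')(h)$, which by naturality depends only on $p_{B\cap S}^*y'$. In particular $\gamma_S(y;h)$ is unchanged. By (\ref{eq2}), $\beta_S(y;h)$ changes by an element of $U$. By (\ref{eq1}) and (\ref{expand}), $\Omega_C(y)$ does not change. The width was already at most $s$, so it is now at most $s-1$.
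\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
Let $(E,g)$ be the chart and put $\cG^{(d)}=\cG_E\cap(1+R_d)$. For $y\in\cG_E(H)$ and $z\in\cG^{(d)}(H)$ we have $(y-1)(z-1)\in R_{d+1}$. By Lemma \ref{magnus},
\begin{equation}\label{linear}
o(yz)=o(y)+o(z).
\end{equation}

Assume first that $o$ vanishes on $\cG^{(d)}$. The factor $y_{[d]}$ lies in $\cG^{(d)}$, so $o$ has width at most $d-1$. After $d-1$ applications of Lemma \ref{width} the width is $0$, which means that $\Omega_C(y)=\Omega_C(1)=0$ for all $C$ and $y$. Now split any $H$ into cyclic groups of prime power order. The factors $o(y)_B$ vanish for $|B|=d$ by what we have just shown, and for $|B|>d$ by the degree of $M$. Every product decomposition of $H$ can be refined to such a splitting. Hence the submodule generated by the image of $o$ has degree at most $d-1$, and the induction hypothesis finishes this case.

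In general, (\ref{linear}) shows that $o$ restricts to a homomorphism on $\cG^{(d)}$. Let $M_1$ be its image and $\cK$ its kernel. The first case, applied to $M/M_1$, gives a refinement $\eta$ such that $o\circ\eta$ is a formula in $M_1$. By Lemma \ref{rules} there is a formula $\zeta$ in $\cG^{(d)}$ with $o\circ\zeta=o\circ\eta$. The value of $\zeta$ lies in $\cK(A)$, since $o(g)=0$. By Lemma \ref{adjoin}, on a further refinement it is also the value of a formula $\kappa$ in $\cK$. The product $\eta\,\zeta^{-1}\kappa$ is a formula in $\cG_E$ with value $g$, so it defines a refinement of $(E,g)$. By (\ref{linear}), $o$ vanishes identically on it.

The number of refinements used is bounded in terms of $k$, so the final size is $\lambda^{O(1)}$.
\end{proof}

\subsection{Lifting morphisms}

The obstruction to lifting a morphism from $N_{i-1}$ to $N_i$ lies in the following module. Let $\mathcal B(H)$ be the group of functions $\partial^{i+1}t$ with $t:H\to Z_i$. Let $\mathcal Z(H)$ be the group of $Z_i$-valued functions on the $(i+1)$-cubes of $H$ whose pullback along every homomorphism $\Z^n\to H$ has the form $\partial^{i+1}F$. Put $M_i=\mathcal Z/\mathcal B$.

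\begin{lemma}\label{obstruction}
The module $M_i$ has degree at most $i+1$.
\end{lemma}

\begin{proof}
Let $H=H_1\times\dots\times H_{i+2}$ and $\rho\in\mathcal Z(H)$. Let $\tau$ be a product of surjections $\tau_j:\Z^{n_j}\to H_j$, and write $\tau^*\rho=\partial^{i+1}F$. Let $r_j$ be the operator that sets the $j$-th variable to zero, and let $\Pi=\prod_j(1-r_j)$. The factor with full support of the class of $\rho$ is the class of $\Pi\rho$, and $\tau^*\Pi\rho=\partial^{i+1}\Pi F$.

Let $v\in\ker\tau_l$. Translation by $v$ preserves $\tau^*\rho$, so $\Delta_vF$ is a polynomial of degree at most $i$. We have $\Delta_v\Pi F=\prod_{j\neq l}(1-r_j)\Delta_vF$. Each value of the right side is an $(i+1)$-fold difference of $\Delta_vF$, so it is zero. Thus $\Pi F$ descends to $H$, and $\Pi\rho\in\mathcal B(H)$.
\end{proof}

\begin{theorem}\label{embedding}
Let $N$ be a finite $k$-step nilspace with $|N|\geq2$, let $q=|N|^k$, and let $\phi:A\to N$ be a morphism with $A\in\fA_q$. There are a group $E\in\fA_q$ with $\log|E|\leq(2\log|N|)^{O(1)}$, a spreadable morphism $\xi:\bigcup_nE^n\to N$, and a homomorphism $w:A\to E^n$ for some $n$, such that $\phi=\xi\circ w$.
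\end{theorem}

\begin{proof}
Let $\phi^{(i)}$ be the projection of $\phi$ to $N_i$, and choose the sections so that $s_i(\phi^{(i-1)}(0))=\phi^{(i)}(0)$. Let $X_i(H)$ be the set of morphisms $H\to N_i$ that send $0$ to $\phi^{(i)}(0)$.

Every rule $\xi$ in $X_i$ comes from a formula. Indeed, by Proposition \ref{spread}, $\xi(w)(x)$ is determined by $\sigma(w(x))$. This is in turn determined by the pullback of $\mu(w)$ along the map $\Z_q\to H$ that sends $1$ to $x$.

Put $\lambda=2k\log|N|$. We show by induction on $i$ that $\phi^{(i)}$ is the value of a formula in $X_i$ on a chart of size $\lambda^{O(1)}$. The case $i=k$ is the theorem, and for $i=0$ we take $E=0$.

Let $\xi'$ be such a formula for $\phi^{(i-1)}$. For $y\in\cG_E(H)$, let $\rho(y)$ be the function $c\mapsto\rho_i(\xi'(y)\circ c)$. By (N2) and (\ref{criterion}), $\rho$ is a formula in $\mathcal Z$. Its value lies in $\mathcal B(A)$, because $\phi^{(i-1)}$ lifts to $\phi^{(i)}$. By Lemma \ref{obstruction} and Proposition \ref{formal}, after a refinement $\rho$ is a formula in $\mathcal B$.

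The operator $\partial^{i+1}$ maps the module of functions $H\to Z_i$ vanishing at $0$ onto $\mathcal B$. By the first part of Lemma \ref{rules}, there is a rule $t$ in this module with $\partial^{i+1}t=\rho$. By (\ref{criterion}), $s_i\circ\xi'+t$ is a rule in $X_i$, and so it comes from a formula. Again by (\ref{criterion}), the difference between $\phi^{(i)}$ and the value of this formula lies in $\Poly_i(A,Z_i)$. The module $\Poly_i(\cdot,Z_i)$ has degree at most $i$ and size $O(\lambda)$. We adjoin the difference by Lemma \ref{adjoin} and add the resulting formula to $s_i\circ\xi'+t$. This gives a formula in $X_i$ with value $\phi^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $A$ is finitely generated. By Lemma \ref{period} we may assume that $A\in\fA_q$ with $q=|N|^k$. Write $\phi=\xi\circ w$ as in Theorem \ref{embedding} and $\xi=\pi\circ\sigma$ as in Proposition \ref{spread}. Put $\psi=\sigma\circ w$. By Lemma \ref{filtered}, $\psi$ and $\pi$ are morphisms.

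The map $\psi-1$ is a polynomial of degree at most $k$ from $A$ to the finite abelian group $W=R_1(\Z_q)/R_{k+1}(\Z_q)$. For a suitable $C$ we have $|G|\leq|W|\leq2^L$. The functions $\chi\circ(\psi-1)$, where $\chi$ is a character of $W$, form a group of at most $2^L$ phase polynomials. This group has a set of at most $L$ generators, and their values determine $\psi$. All the estimates come from counting in Lemmas \ref{rules}, \ref{adjoin} and \ref{width} and from the size of $R_1$, so $C$ is computable.

For general $A$, apply this to each finitely generated subgroup. There are finitely many possibilities for $E$ and $\pi$. Take an ultrafilter on the set of these subgroups which contains, for each $x\in A$, the set of subgroups containing $x$. Along it $E$ and $\pi$ are constant, and the maps $\psi$ have a pointwise limit. Every cube of $A$ lies in a finitely generated subgroup, so the limit has the same properties.
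\end{proof}

\section{Applications to the Gowers norms}

\begin{proof}[Proof of Theorem \ref{expansion}]
With $W$ as above, $F\circ\phi=F'\circ(\psi-1)$, where $F'$ equals $F(\pi(g))$ at $g-1$ for $g\in G$ and vanishes elsewhere on $W$. Expand $F'$ in the characters of $W$.
\end{proof}

In particular, the structured part in the regularity theorem of \cite{Sz1} for bounded exponent is exactly a linear combination of phase polynomials of degree at most $k$ on the original group. The number of terms is quasipolynomial in the size of the nilspace. More generally, suppose that on some class of finite abelian groups the conditions $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$ force correlation $\delta$ with a function of modulus at most $1$ that factors through a morphism to a $k$-step nilspace of size at most $S$, where $S\geq2$. Then they force correlation $\delta\,2^{-(2\log S)^C}$ with a phase polynomial of degree at most $k$.

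\subsection{The rank theorem}

For a multiadditive map $T$ of $D$ variables with values in $\T$, put $\bias(T)=\E\,e(T)$. This is the probability that $T$ vanishes identically in any one chosen variable when the others are random. Hence the bias does not decrease when $T$ is multiplied by an integer, or when a variable is restricted to a subgroup.

A {\it product} is a map $uv/m$, where $m\mid q$ and $u,v$ are multiadditive $\Z_m$-valued maps in complementary nonempty sets of variables. Chen and Ye \cite{CY} proved that a $D$-linear form $T$ over $\mathbb{F}_p$ is a sum of $O(\log_p(1/\bias(T)))$ products. We need the following consequence. The argument for its first part is the positive correlation of multilinear varieties, due to Lovett \cite{Lo}.

\begin{lemma}\label{bias}
Let $T$ be a multiadditive map of $D$ variables on groups in $\fA_q$.
\begin{enumerate}
\item If $T'$ is a sum of $r$ products, then $\bias(T+T')\geq q^{-r}\,\bias(T)$.
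\item $T$ is a sum of $O_{q,k}(\log(2/\bias(T)))$ products.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be subsets of a product of groups that meet each coordinate line in a subgroup or in the empty set. Replacing one coordinate of $c$ by zero does not decrease $|V\cap(V'+c)|$. Averaging over $c$, we see that the density of $V\cap V'$ is at least the product of the two densities. Start with the set of $(h_2,\dots,h_D)$ for which $T$ vanishes identically in $h_1$. Intersect it in turn with the zero sets of the $r$ factors of $T'$ that do not involve $h_1$. Each of these has density at least $1/q$, which proves the first part.

For the second part, write each group as a direct sum of free $\Z_m$-modules, one for each prime power $m\mid q$. This splits $T$ into $O_{q,k}(1)$ blocks, each of bias at least $\bias(T)$. A nonzero block involves a single prime $p$. It factors through a $\Z_m$-valued form on free $\Z_m$-modules, where $m$ is the least of the prime powers involved. The reduction of this form modulo $p$ has at least the same bias. Decompose the reduction by \cite{CY}, lift the factors to $\Z_m$, and subtract the resulting products. The remainder is killed by $m/p$, and the first part bounds its bias from below. Induction on $m$ completes the proof.
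\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Write $f=e(P)$, where we may assume $P(0)=0$. The multiadditive map $T=\Delta_{h_1}\cdots\Delta_{h_D}P$ has bias $\|f\|_{U_D}^{2^D}\geq\epsilon^{2^D}$. By Lemma \ref{bias},
\begin{equation}\label{symbol}
\Delta_{h_1}\cdots\Delta_{h_D}P=\sum_{j=1}^ru_jv_j/m_j,\qquad r=O_{q,k}(\log(2/\epsilon)).
\end{equation}
Starting from the trivial chart, adjoin $P\in\Poly_D(A,\T)$ and all the $u_j$ and $v_j$. We may take $\lambda=O_{q,k}(\log(2/\epsilon))$. The difference of the two sides of (\ref{symbol}) becomes a formula with value zero in the module of multiadditive maps $H^D\to\T$. By Proposition \ref{formal}, it vanishes identically on a refinement $(E,\mu(w))$ of size $\lambda^{O(1)}$.

We obtain a spreadable polynomial $t$ of degree at most $D$, with values in $q^{-D}\Z/\Z$, such that $P=t\circ w$. Moreover, on every $E^n$ the $D$-th difference of $t$ is a sum of $r$ products. For each $a\in E$, the function $t(ua)-t(u)$ is a spreadable polynomial of degree at most $k$, so it is a function of $\sigma(u)$ by (\ref{polysigma}). For every integer $b$, Lemma \ref{bias} gives $\|e(bt)\|_{U_D(E^n)}^{2^D}\geq q^{-r}$ for all $n$. By Lemma \ref{automaton}, $t$ is a function of $\sigma$. Hence $f$ is a function of $\sigma\circ w$. As in the proof of Theorem \ref{main}, this map is determined by $\lambda^{O(1)}$ phase polynomials of degree at most $k$.
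\end{proof}

\end{document}
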